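\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pso}{\mathbb{P}^3}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\aone}{\mathbb{A}^1}
\newcommand{\coo}{{\mathcal O}}
\newcommand{\caa}{{\mathcal A}}
\newcommand{\ccc}{{\mathcal C}}
\newcommand{\caf}{{\mathcal F}}
\newcommand{\cag}{{\mathcal G}}
\newcommand{\caj}{{\mathcal J}}
\newcommand{\caq}{{\mathcal Q}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\ideal}[1]{{\mathcal I}_{#1}}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Curves in multiple planes}
\author{Claude}
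\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne and Schlesinger proved that the Hilbert scheme of locally
Cohen-Macaulay curves in a double plane $2H \subset \pso$ is connected.
We extend this theorem, up to one elementary biliaison, to every multiple
plane $mH$. In fact any curve of degree $d$ on any surface of degree $m$
can be connected to a curve in $2H$ after an elementary biliaison of
height at least $2d+(m-1)(m+6)$. For multiple planes the biliaison cannot
be omitted: in characteristic zero the Hilbert scheme $H_{13,18}(mH)$ is
disconnected for every $m \geq 10$.
\end{abstract}

\maketitle

\section{Introduction} \label{one}

By a curve we mean a closed subscheme of $\pso$, over an algebraically
closed field $k$, which has pure dimension one and no embedded points. Let
$H_{d,g}$ be the Hilbert scheme of curves of degree $d$ and arithmetic
genus $g$, and let $H_{d,g}(mH)$ be the closed subscheme of those lying in
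the $m$-th multiple of a plane $H$. Hartshorne and Schlesinger classified
the curves in $2H$ and proved that $H_{d,g}(2H)$ is connected
\cite[Theorem 8.1]{2h}. They suggested approaching the connectedness
problem for $H_{d,g}$ by joining other curves to curves in $2H$. In this
paper we ask what becomes of their theorem for $m>2$. The answer has two
parts. The theorem holds for every $m$ after one elementary biliaison, and
without the biliaison it fails for every $m \geq 10$.

Several classes of curves are known to lie in the connected component of
$H_{d,g}$ which contains $H_{d,g}(2H)$, that is, the component of the
extremal curves. Among them are the curves of degree at most four
\cite{nthree,ns}, the arithmetically Cohen-Macaulay curves \cite{hconn},
and the curves on a smooth quadric \cite{ls}. Hartshorne, Lella and
Schlesinger \cite{hls} added all smooth irreducible curves, and more
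generally all curves with a sufficiently mild projection to a plane. Their
hypothesis requires a point lying on no trisecant, so it excludes most
nonreduced or very singular curves. As for biliaison, Schlesinger
\cite{footnote} showed that a whole biliaison class lies in the extremal
components, provided its minimal curve can be connected to an extremal
curve on surfaces of least degree. The classification of \cite{2h} was
extended to other double surfaces in \cite{ns2}. We know of no earlier
work on the connectedness of $H_{d,g}(mH)$ for $m \geq 3$.

Our first main result is Theorem~\ref{stable}. Let $C$ be any curve of
degree $d$ on any surface $S$ of degree $m$, and perform on $S$ an
elementary biliaison of height at least $2d+(m-1)(m+6)$. Then the new
curve can be connected to a curve in $2H$ through curves on surfaces of
degree $m$, and through curves in $mH$ if $S=mH$. There is no hypothesis
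on the singularities of $C$ or $S$, and the bound does not involve the
genus. In particular this biliaison sends all of $H_{d,g}(mH)$ into a
single connected component (Corollary~\ref{constant}), and the rank one
Cohen-Macaulay sheaves on $mH$ with given Hilbert polynomial form a
connected family (Corollary~\ref{sheaves}). The proof needs no
classification of curves in $mH$. We use weighted degenerations to a
multiple line (section~\ref{two}), an idea due to Lella and Schlesinger
\cite{ls,hls}. Our limits are not extremal curves, but they can be
connected to $2H$ by hand (section~\ref{three}). The main point is that
the biliaison gives enough freedom to avoid embedded points
(section~\ref{four}).

Our second main result is Theorem~\ref{disconnected}: in characteristic
zero, $H_{d,g}(mH)$ is disconnected whenever
$$
d=a+b, \qquad g=(a-1)(b-1), \qquad a \geq 3, \qquad 3a+1 \leq b \leq m .
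$$
The first case is $H_{13,18}(10H)$. The proof bears on the question, left
open in \cite{2h}, of which curves on a smooth quadric specialize to the
double plane. General ones do \cite{ls,hls}. We show that the divisors
$aL_1+bL_2$ supported on two incident lines form a closed subset of
$H_{d,g}$: if the quadric degenerates in any way, the limit has embedded
points (Theorem~\ref{closed}).

We have not been able to decide whether $H_{d,g}(mH)$ is always connected
for $3 \leq m \leq 9$, and we do not claim that the height in
Theorem~\ref{stable} is the best possible.

\section{Projection onto a line} \label{two}

Throughout the paper $m \geq 2$. We say two curves are {\em connected in
$mH$} if they belong to the same connected component of $H_{d,g}(mH)$.

Let $x,y,z,w$ be homogeneous coordinates. Let $H$ be the plane $x=0$, let
$L$ be the line $x=y=0$, and let $M$ be the line $z=w=0$. The projection
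$\pi=(z:w): \pso \setminus M \to \pone$ is affine, and
$$
\pi_* \coo = \bigoplus_{i,j \geq 0} x^iy^j \, \coo_{\pone}(-i-j).
$$
A nonempty closed subscheme $C \subset \pso$ disjoint from $M$ is finite
over $\pone$. It is a curve of degree $d$ if and only if $\pi_*\coo_C$ is
locally free of rank $d$. After choosing homogeneous coordinates for a
point $\zeta \in \pone$, we regard the fibre $C_\zeta$ as a subscheme of
$\Spec k[x,y]$.

Give $y$ weight $1$, and give $x$ a weight $u>1$. We write $V_{<n}$ and
$V_{\leq n}$ for the vector spaces spanned by the monomials $x^iy^j$ with
$i<m$ whose weight is $<n$ and $\leq n$ respectively.

\begin{prop} \label{limit}
Let $u$ and $n$ be rational. Let $S$ be a surface of degree $m$ not
passing through $(1:0:0:0)$, and let $D \subset S$ be a curve disjoint
from $M$. Suppose that every fibre $Z=D_\zeta$ satisfies
\begin{equation} \label{good}
V_{<n} \to H^0(\coo_Z) \text{ is injective, and }
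V_{\leq n} \to H^0(\coo_Z) \text{ is surjective.}
\end{equation}
Then the limit of $D$ under a one parameter group of diagonal matrices is
a curve $D_0 \subset mH$. The ideal sheaf of $D_0$ contains all monomials
in $x,y$ of weight $>n$, and it is contained in the ideal generated by
$x^m$ and the monomials of weight $\geq n$.
\end{prop}

\begin{proof}
Let $\caa=\pi_*\coo_D$, and let $\caa_\nu \subseteq \caa$ be the subsheaf
generated by the monomials of weight $\leq \nu$. The equation of $S$
expresses $x^m$ in terms of monomials of lower weight, so only the
monomials in $V_{\leq \nu}$ are needed. By (\ref{good}), for $\nu<n$ the
sheaf $\caa_\nu$ is a subbundle, freely generated by these monomials,
while $\caa_n=\caa$. So the associated graded algebra is locally free.

Clear the denominators of the weights and form the Rees algebra of the
filtration. It is locally free of finite rank over $\pone \times \aone$,
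and it defines a flat family of curves over $\aone$. For $t \neq 0$ the
fibre is obtained from $D$ by multiplying $x$ and $y$ by powers of $t$.
The fibre $D_0$ is the spectrum of the associated graded algebra, and the
description of the $\caa_\nu$ gives the statements about its ideal.
\end{proof}

\section{Staircase curves} \label{three}

Let $\lambda=(\lambda_0>\lambda_1> \dots >\lambda_l=0)$ be a sequence of
integers with $1 \leq l \leq m$. The monomials $x^iy^{\lambda_i}$,
$0 \leq i \leq l$, generate the ideal sheaf $\caj_\lambda$ of a curve in
$mH$, of degree $\sum \lambda_i$. We have
$$
\cag_\lambda := \caj_\lambda / \bigl(\ideal{L}\caj_\lambda + (x^m)\bigr)
= \bigoplus_{i=0}^{\min(l,m-1)} \coo_L(g_i), \qquad g_i=-i-\lambda_i .
$$
There are at least two summands, and $g_0 \leq g_1 \leq \cdots$.

\begin{defn}
A curve $C \subset mH$ is a {\em staircase curve} of type $\lambda$ if
$\ideal{L}\caj_\lambda \subseteq \ideal{C} \subsetneq \caj_\lambda$. Its
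{\em rank}, with respect to $\lambda$, is the rank of the locally free
$\coo_L$-module $\caj_\lambda/\ideal{C}$.
\end{defn}

Thus staircase curves of type $\lambda$ correspond to nonzero locally free
quotients $\caq$ of $\cag_\lambda$, and a family of such quotients gives a
flat family of curves in $mH$. The surjections onto a fixed $\caq$ form an
open subset of a vector space, so the corresponding curves are all
connected in $mH$.

\begin{prop} \label{staircase}
Every staircase curve is connected in $mH$ to a curve in $2H$.
\end{prop}

\begin{proof}
Let $C$ have type $\lambda$ and quotient $\caq$. We show that $C$ is
connected in $mH$ either to a curve in $2H$, or to a staircase curve with
a larger value of $\lambda_0$. This suffices because
$\lambda_0 \leq \deg C$.

Suppose first that the rank is at least two. The bundle $\caq(-g_0)$ is
globally generated, so its general section vanishes nowhere on $L$. Moving
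the surjection, we may assume that $\coo_L(g_0) \to \caq$ is injective on
every fibre. The kernel of $\cag_\lambda \to \caq$ is then the graph of a
map $\theta: {\mathcal U} \to \coo_L(g_0)$, where $\mathcal U$ is a
subbundle of $\bigoplus_{i \geq 1}\coo_L(g_i)$. The graphs of the maps
$t\theta$ give a family of staircase curves over $\aone$. For $t=0$ the
ideal is contained in $\caj_{\lambda'}$, where
$\lambda'=(\lambda_0+1,\lambda_1,\dots,\lambda_l)$, and it contains
$\ideal{L}\caj_\lambda \supseteq \ideal{L}\caj_{\lambda'}$. So it defines
a staircase curve of type $\lambda'$, whose rank is one less than that of
$C$.

Now suppose $\caq=\coo_L(c)$. Since $\caq$ is a quotient of
$\cag_\lambda$, either $c=g_0$ or $c \geq g_1$. In both cases there is a
surjection $\cag_\lambda \to \caq$ which vanishes on the summands with
$i \geq 2$. So we may assume $x^iy^{\lambda_i} \in \ideal{C}$ for
$2 \leq i \leq l$. If $l=2$, this says $C \subset 2H$. If $l=1$, the same
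is true because $x^2 \in \ideal{L}\caj_\lambda$. If $l \geq 3$, let
$\mu=x^{l-1}y^{\lambda_{l-1}-1}$. Then $\caj_\lambda+(\mu)=\caj_\nu$ for a
strictly decreasing sequence $\nu$ with $\nu_0=\lambda_0$. Both $x\mu$ and
$y\mu$ lie in $\ideal{C}$. Hence $C$ is a staircase curve of type $\nu$
and rank two, and the previous paragraph applies.
\end{proof}

\section{General multiples of an ideal of finite colength} \label{four}

In this section we fix integers $d \geq 0$ and $h \geq 2d+(m-1)(m+6)$, and
we put $d'=d+mh$. We begin by choosing the weights.

\begin{lemma} \label{weights}
There are rational numbers $u$ and $n$ such that, with $N=(m-1)u$,
\begin{gather}
2d+(m-1)(m+4) \leq N \leq h, \label{w1} \\
\dim V_{<n} < d' < \dim V_{\leq n}, \label{w2} \\
N < n < h + d/m + N/2. \label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $u$ vary in the real interval $[u_0,u_0+2]$, where
$u_0=m+4+2d/(m-1)$. Then (\ref{w1}) holds, and
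$\dim V_{\leq N} \leq m(N/2+1)<d'$. Order the monomials $x^iy^j$, $i<m$,
by weight. Suppose the monomials in positions $d'$ and $d'+1$ never have
the same weight. Then the set of the first $d'$ monomials is independent
of $u$. Say it contains $p$ monomials $y^j$ and $q$ monomials $xy^j$. Both
$p$ and $q$ are positive, so $p-1<u+q$ and $u+q-1<p$. Thus $|u-(p-q)|<1$
on a closed interval of length two, which is absurd.

So for some $u$ these two monomials have the same weight $n$. Then $u$ and
$n$ are rational, (\ref{w2}) holds, and $n>N$. Finally
$$
d'> \dim V_{<n} \geq \sum_{i=0}^{m-1}(n-iu)=m(n-N/2). \qedhere
$$
\end{proof}

We fix $u$ and $n$ as in the lemma. Let $B=k[x,y]/(x^m)$, and let
$I \subseteq B$ be an ideal of colength $d$. Let $T \subset k[x,y]$ be the
space of polynomials of total degree $<h$, and let $\Phi$ be the affine
space $y^h+T$. Every $F \in \Phi$ is monic in $y$, so the quotients $B/FI$
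form a vector bundle of rank $d'$ on $\Phi$. We want to show that
$\Spec B/FI$ satisfies (\ref{good}) outside codimension two. For
$\sigma \in B$ we write $\bar\sigma=\sigma(0,y)$, and we put $e=d+m-2$.

\begin{lemma} \label{short}
Let $\Sigma' \subseteq \Phi$ be the set of those $F$ for which there is a
nonzero $\sigma \in V_{\leq n} \cap FI$ with either $\bar\sigma=0$ or
$\deg \bar\sigma \leq h+e$. The closure of $\Sigma'$ has codimension at
least two.
\end{lemma}

\begin{proof}
Fix $i$ with $0 \leq i<m$, and put
$$
l=m-i, \qquad B'=k[x,y]/(x^l), \qquad I'=\{ b \in B' : x^ib \in I\}.
$$
Let $V' \subset B'$ be spanned by the monomials of weight $\leq n-iu$,
except that for $i=0$ we omit the $y^j$ with $j>h+e$. Let
$$
\Xi_i=\{ (F,\sigma') \in \Phi \times V' \;:\;
\sigma' \in FI', \ \bar\sigma' \neq 0 \}.
$$
Writing $\sigma=x^i\sigma'$ with $i$ maximal, we see that $\Sigma'$ is
covered by the images of the $\Xi_i$. The fibres of $\Xi_i \to \Phi$ are
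stable under scaling $\sigma'$, so it is enough to prove
$\dim \Xi_i<\dim \Phi$.

Let $(F,\sigma') \in \Xi_i$, and write $\sigma'=F\sigma_0$ with
$\sigma_0 \in I'$. The tangent space to $\Xi_i$ at this point is contained
in the kernel of the map
\begin{equation} \label{tangent}
T \oplus V' \to B'/FI', \qquad
(\dot F,\dot\sigma) \mapsto \dot\sigma-\dot F\sigma_0 .
\end{equation}
The ring $B'/\sigma_0B'$ is spanned by the monomials $x^py^q$ with $p<l$
and $q<\deg\bar\sigma_0$. These lie in $V'$, because
$\deg \bar\sigma_0 \leq n-iu-h$ and $N \leq h$, and because
$\deg\bar\sigma_0 \leq e$ when $i=0$. Thus $B'=V'+\sigma_0B'$.
Multiplication by $\sigma_0$ therefore maps $B'/(FB'+T)$ onto the cokernel
of (\ref{tangent}). The former space is spanned by the $\binom{l}{2}$
monomials $x^py^q$ with $p<l$, $q<h$ and $p+q \geq h$. So it remains to
check
\begin{equation} \label{count}
\dim V' + \binom{l}{2} < \dim B'/FI' .
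\end{equation}

If $i \geq 1$, then by (\ref{w3}) and (\ref{w1})
$$
\dim V' \leq \sum_{p=i}^{m-1}(n-pu+1)
< l \Bigl( h+\frac{d}{m}+1-\frac{u}{2} \Bigr)
\leq l\Bigl(h-\frac{m}{2}\Bigr).
$$
This gives (\ref{count}), since $\dim B'/FI' \geq lh$. If $i=0$, the same
estimate for the monomials divisible by $x$ gives
$$
\dim V' < h+e+1+(m-1)\Bigl( h+\frac{d}{m}+1-\frac{u}{2} \Bigr)
\leq d'+e+m-\frac{N}{2}.
$$
By (\ref{w1}) we have $N/2 \geq e+m+\binom{m}{2}$, and (\ref{count})
follows again.
\end{proof}

The remaining $F$ are handled by an analogue of the Petri map of
Brill-Noether theory, cf.\ \cite[Chapter IV]{acgh}.

\begin{prop} \label{codim}
The set of $F \in \Phi$ for which $Z=\Spec B/FI$ does not satisfy
{\em (\ref{good})} has codimension at least two.
\end{prop}

\begin{proof}
Let $V$ be $V_{<n}$ or $V_{\leq n}$. By (\ref{w2}) we must bound the locus
where $V \to B/FI$ does not have maximal rank. Let $\Sigma$ be an
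irreducible component of this locus, with its reduced structure, and let
$F$ be a general point of $\Sigma$. By Lemma~\ref{short} we may assume
$F \notin \Sigma'$. Let $E=V \cap FI$, and let $E'$ be the space of linear
forms on $B$ which vanish on $V+FI$. Both are nonzero, and one of them has
dimension at least two because $\dim V \neq d'$.

The rank is constant on $\Sigma$ near $F$. So any $\sigma=F\sigma_0 \in E$
extends to an element of the kernel along any tangent vector
$\dot F \in T$ to $\Sigma$, and this means $\dot F\sigma_0 \in V+FI$.
Hence the tangent space to $\Sigma$ is annihilated by the image of the
bilinear map
$$
E \times E' \to T^*, \qquad
(\sigma,\tau) \mapsto \bigl( \dot F \mapsto \tau(\dot F\sigma_0) \bigr).
$$
We will show that this map is nonzero on every pair of nonzero elements.
Then its image spans a space of dimension at least two, and we are done.

Let $\hat B=k((y^{-1}))[x]/(x^m)$, and let $\res:\hat B \to k$ be the
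coefficient of $x^{m-1}y^{-1}$. For the pairing $\res(bb')$, the subring
$B$ is its own orthogonal. We identify $\tau$ with the element
$$
\sum_{0 \leq i<m, \ j \geq 0} \tau(x^iy^j)\, x^{m-1-i}y^{-1-j}
$$
of $\hat B$, so that $\tau(b)=\res(\tau b)$. Since $\tau$ vanishes on the
ideal $FI$, we have $\tau FI \subseteq B$. Since it vanishes on $V_{<n}$,
all its terms have weight $\leq N-1-n$. Therefore $P=\sigma\tau$ belongs
to $B$, and its total degree $\nu$ is at most $N-1<h$. Moreover
$P \neq 0$, because $\bar\sigma \neq 0$ and so $\sigma$ is a unit of
$\hat B$.

We claim $\nu \geq m-1$. The ideal $I$ contains a nonzero $G \in k[y]$ of
degree at most $d$, and $PG=\sigma_0 \cdot \tau FG \in \sigma_0B$. So
$\bar\sigma_0$ divides the coefficient of the lowest power of $x$
occurring in $PG$, and $\deg\bar\sigma_0 \leq \nu+d$. On the other hand
$\deg\bar\sigma_0>e=d+m-2$, because $F \notin \Sigma'$. This proves the
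claim.

Let $cx^iy^j$ be a nonzero term of $P$ of degree $\nu$. By the claim, the
monomial $\dot F=x^{m-1-i}y^{h-1-j}$ belongs to $T$. Now $1/F$ is $y^{-h}$
plus terms of lower total degree. Hence
$\tau(\dot F\sigma_0)=\res(P\dot F/F)=c \neq 0$.
\end{proof}

\section{Connectedness after biliaison} \label{five}

Let $C$ be a curve on a surface $S$, where by a surface we mean any
effective divisor. In this section we allow $C$ to be empty. A curve
$D \subset S$ is obtained from $C$ by an {\em elementary biliaison of
height $h$} on $S$ if $\ideal{D,S} \cong \ideal{C,S}(-h)$, see \cite{hgd}.
These curves are defined by the images of the injective maps in the vector
space $\Hom(\ideal{C,S}(-h),\coo_S)$. So for given $C$, $S$ and $h$ they
form an irreducible flat family.

\begin{thm} \label{stable}
Let $C$ be a curve of degree $d$ on a surface $S$ of degree $m \geq 2$.
Let $D$ be obtained from $C$ by an elementary biliaison on $S$ of height
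$$
h \geq 2d+(m-1)(m+6).
$$
Then $D$ can be joined to a curve in a double plane by a chain of
irreducible flat families of curves, each member of which lies on a
surface of degree $m$. If $S=mH$, then $D$ is connected in $mH$ to a curve
in $2H$.
\end{thm}

\begin{proof}
Choose coordinates so that $(1:0:0:0) \notin S$ and $C \cap M=\emptyset$.
If $S=mH$, we can do this keeping $x$ as the equation of $H$. For
$t \neq 0$ let $C_t \subset S_t$ be the images of $C \subset S$ under
$(x:y:z:w) \mapsto (tx:y:z:w)$. The surfaces $S_t$ tend to $S_0=mH$, and
they are all equal to $mH$ if $S$ is. It is enough to prove the theorem
for one curve $D$ obtained from one $C_t$, $t \neq 0$, by an elementary
biliaison of height $h$ on $S_t$.

Let $\ccc \subset \pso \times \aone$ be the closure of the family $C_t$.
Its special fibre is supported on the projection of $C$ to $H$, so $\ccc$
is disjoint from $M \times \aone$ and finite over $\pone \times \aone$.
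The fibres $(C_t)_\zeta$, $t \neq 0$, define a rational section of the
relative Hilbert scheme of $d$ points of $\ccc \to \pone \times \aone$.
Let $W$ be the closure of this section. It is an irreducible surface,
proper over $\aone$, and its fibre $W_0$ has dimension one. A point of $W$
is a triple $(\zeta,t,Z)$, where $Z$ is a subscheme of length $d$ of the
affine plane curve $(S_t)_\zeta$.

Let $\Psi$ be the affine space of forms $F$ of degree $h$ which are
congruent to $y^h$ modulo $(z,w)$. For such a form, $F=0$ does not meet
$S_t \cap M$, and so it cuts on each $(S_t)_\zeta$ a Cartier divisor of
length $mh$. The ideal $F \cdot \ideal{Z,(S_t)_\zeta}$ therefore defines a
scheme $Z_F$ of length $d'=d+mh$, and these schemes form a flat family
over $W \times \Psi$. Take $u$ and $n$ as in Lemma~\ref{weights}. The
locus in $W \times \Psi$ where $Z_F$ does not satisfy (\ref{good}) is
closed.

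Restriction to a fibre of $\pi$ is a surjective affine linear map
$\Psi \to \Phi$. So by Proposition~\ref{codim} the part of this locus
lying over $W_0$ has dimension less than $\dim \Psi$. Hence there is an
$F$ such that $Z_F$ satisfies (\ref{good}) at every point of $W_0$. By
properness, the same is true at every point of $W_t$ for general $t$.

For such a $t$, define $D$ by $\ideal{D,S_t}=F \cdot \ideal{C_t,S_t}$. Its
fibres are the schemes $Z_F$, so Proposition~\ref{limit} applies. Put
$\lambda_i=\lceil n-iu \rceil$ for $i<m$, and $\lambda_m=0$. This sequence
is strictly decreasing because $u>1$ and $n>N$. The limit curve $D_0$
satisfies
$\ideal{L}\caj_\lambda \subseteq \ideal{D_0} \subseteq \caj_\lambda$, and
the second inclusion is strict by (\ref{w2}). Thus $D_0$ is a staircase
curve, and we conclude by Proposition~\ref{staircase}.
\end{proof}

Since $H_{d,g}(2H)$ is connected for all $d$ and $g$
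\cite[Theorem 8.1]{2h}, we obtain:

\begin{corollary} \label{constant}
Let $h \geq 2d+(m-1)(m+6)$. All the curves obtained from curves of
$H_{d,g}(mH)$ by an elementary biliaison of height $h$ on $mH$ are
connected to one another in $mH$.
\end{corollary}

If we forget the curve and keep only its ideal sheaf, no biliaison appears
in the statement.

\begin{corollary} \label{sheaves}
Consider the coherent sheaves on $mH$ which are Cohen-Macaulay of
dimension two and invertible at the generic point. Any two of them with
the same Hilbert polynomial are joined by a chain of irreducible flat
families of such sheaves.
\end{corollary}

\begin{proof}
If $\caf$ is such a sheaf and $r \gg 0$, there is a map
$\caf(-r) \to \coo_{mH}$ which is an isomorphism at the generic point. It
identifies $\caf(-r)$ with the ideal sheaf of a curve in $mH$. Using the
same $r$ for both sheaves, we get two curves of the same degree and genus.
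Apply Corollary~\ref{constant}, and take the sheaves $\ideal{D,mH}(r+h)$
along the resulting families of curves $D$.
\end{proof}

We can also read the theorem as a criterion on $D$ itself.

\begin{corollary}
Let $D$ be a curve of degree $d$ on a surface $S$ of degree $m \geq 2$,
and let $h$ be an integer with $(2m+1)h \geq 2d+(m-1)(m+6)$. Suppose that
$S$ is integral and $\omega_D(4-m-h)$ has a nonzero section, or that
$S=mH$ and this sheaf has a section not annihilated by $x^{m-1}$. Then the
conclusions of Theorem~\ref{stable} hold for $D$.
\end{corollary}

\begin{proof}
There is an exact sequence
$$
0 \to \coo_S \to \sHom(\ideal{D,S},\coo_S) \to \omega_D(4-m) \to 0,
$$
and $H^1(\coo_S(-h))=0$. So the section lifts to a map
$\ideal{D,S}(h) \to \coo_S$. In both cases this is an isomorphism at the
generic point, hence injective. Its image defines a possibly empty curve
of degree $d-mh$, to which the theorem applies.
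\end{proof}

\section{Divisors on a quadric which do not specialize} \label{six}

From now on $k$ has characteristic zero. We fix integers $a \geq 3$ and
$b \geq 3a+1$, and put $d=a+b$ and $g=(a-1)(b-1)$. Note that
$b \geq 2a+4$. Let $O_{a,b} \subset H_{d,g}$ be the set of divisors
$aL_1+bL_2$, where $L_1$ and $L_2$ are lines of opposite rulings on a
smooth quadric. It is a single orbit of $PGL_4$, and we will show it is
closed.

Limits of such curves on a cone or on two distinct planes belong to the
situation studied in \cite[\S 2]{zeuthen}; the difficulty lies in the
double plane. Lella and Schlesinger \cite{ls} remark that their weighted
degeneration produces embedded points when it is applied to a line of
multiplicity at least four on a quadric. Here we have to rule out every
degeneration. We do so by estimating the Pad\'e approximants of $x$ as a
function of $y$ on a plane section. The first lemma is classical. Catalan
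numbers also appear in \cite{ls}, in a computation on the same quadric.

\begin{lemma} \label{catalan}
Let $\phi_0 \in Yk[[Y]]$ satisfy $\phi_0^2+\phi_0+Y=0$. If $c \geq 2j$,
then
$$
1,Y,\dots,Y^{c-j-1}, \ \phi_0,Y\phi_0,\dots,Y^{j-1}\phi_0
$$
is a basis of $k[Y]/(Y^c)$.
\end{lemma}

\begin{proof}
We have $\phi_0=-\sum_{i \geq 0}\kappa_iY^{i+1}$, where the $\kappa_i$ are
the Catalan numbers. Up to sign, the determinant of these vectors is
$\det(\kappa_{c-2j+p+q})_{0 \leq p,q<j}$. This matrix is positive
definite, because
$\kappa_i=\frac{1}{2\pi}\int_0^4 t^i\sqrt{(4-t)/t}\;dt$.
\end{proof}

Let $K$ be an algebraic closure of $k((t))$, with its absolute value
$|\cdot|$. Let $A$ be the valuation ring and $\mx$ its maximal ideal. The
residue field is $k$, and $|K^*|$ is dense in the positive reals.

\begin{lemma} \label{pade}
Let $\Lambda$ be a free $A$-module of rank $c \geq a+2$, with an
endomorphism $Y$ and elements $v,v'$ such that
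$$
v,Yv,\dots,Y^{c-a-2}v, \ v',Yv',\dots,Y^av'
$$
is a basis. Let $\gamma,\theta \in K^*$ with $|\gamma|<1$, and put
$y=\gamma Y$. For $0 \leq j \leq a+1$ let $p_j$ be the determinant of
$$
v,yv,\dots,y^{c-j-1}v, \ \theta v',y\theta v',\dots,y^{j-1}\theta v'
$$
in a fixed basis of $\Lambda \otimes K$. Suppose
$|p_{j_0}| \geq |\gamma\, p_{a+1}|$ for some $j_0 \leq a$. Then
$|\theta| \leq |\gamma|^{c-2a-2}$, and there are $F,G \in A[y]$, with $F$
monic of degree $a+1$, such that $F(y)\,\theta v'=G(y)\,v$.
\end{lemma}

\begin{proof}
We may compute the determinants in a basis of $\Lambda$. Put
$\mu_j=\theta^j\gamma^{\binom{c-j}{2}+\binom{j}{2}}$. Then
$|p_j| \leq |\mu_j|$, with equality for $j=a+1$. Hence
$$
\prod_{j=j_0}^{a} |\theta\gamma^{2j+1-c}|=|\mu_{a+1}/\mu_{j_0}|
\leq |\gamma|^{-1}.
$$
The last factor is the smallest and $|\gamma|^{-1}>1$, so the last factor
is at most $|\gamma|^{-1}$. This is the bound on $\theta$. Now express
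$Y^{a+1}v'$ in the given basis and multiply by $\theta\gamma^{a+1}$. The
coefficient of $y^i\theta v'$, $i \leq a$, lies in $\gamma^{a+1-i}A$. That
of $y^iv$, $i \leq c-a-2$, lies in $\theta\gamma^{a+1-i}A$. All of these
are in $A$.
\end{proof}

\begin{thm} \label{closed}
The orbit $O_{a,b}$ is closed in $H_{d,g}$.
\end{thm}

\begin{proof}
Let $C_0$ be a curve in the closure. There is a flat family $\ccc$ over
$A$ with special fibre $C_0$, whose general fibre is a divisor $aL_1+bL_2$
on a smooth quadric $Q$ over $K$. Let $Q_0 \supset C_0$ be the limit of
$Q$. If $Q_0$ is smooth, the lines $L_i$ specialize to lines of opposite
rulings on $Q_0$, and $C_0 \in O_{a,b}$. We suppose $Q_0$ is singular and
derive a contradiction.

\medskip
\noindent {\em Step 1: the equation of $Q$.}
Take a point off $Q_0$, and a line through it which does not meet $C_0$.
Choose coordinates over $A$ in which these are $(1:0:0:0)$ and $M$, and in
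which $L_2$ is the line $x=y=0$. After replacing $x$ by $x-r'y$ for a
suitable $r' \in A$, the equation of $Q$ is
$$
x(x-ry)+\ell x+\ell' y=(x-ry)(x+\ell)+(\ell'+r\ell)y,
$$
where $r \in A$ and $\ell,\ell' \in A[z,w]$ are linear forms. As $Q$ is
smooth and $Q_0$ is not, $\ell$ and $\ell'$ are independent over $K$ and
dependent modulo $\mx$.

Since $C_0$ has no embedded points, $\pi_*\coo_{\ccc}$ is locally free of
rank $d$ on $\pone_A$. For $\zeta \in \pone(A)$, its fibre $\caa_\zeta$ is
a quotient of $A[x,y]$, free of rank $d$ over $A$. Over $K$ it is the ring
of the divisor $aP_1+bP_2$ on the conic $Q_\zeta$, where $P_2$ is the
origin and $P_1=(x_1,y_1) \in A^2$ is the point of $L_1$. Modulo $\mx$ it
is the ring of the fibre of $C_0$ over the reduction $\bar\zeta$. Let
$\rho=\rho(\bar\zeta)$ be the dimension of the subalgebra of
$\caa_\zeta \otimes k$ generated by $y$. The equation of $Q$ shows that
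$1$ and $x$ generate $\caa_\zeta \otimes k$ over $k[y]$, so
\begin{equation} \label{basis}
1,y,\dots,y^{\rho-1}, \ x,xy,\dots,xy^{d-\rho-1}
\quad \text{is a basis of } \caa_\zeta \otimes k .
\end{equation}

If $\ell(\zeta)=0$, then $y$ vanishes to order two on $Q_\zeta$ at $P_2$.
So $(y-y_1)^ay^{\lceil b/2 \rceil}=0$ in $\caa_\zeta$, and
$\rho(\bar\zeta) \leq a+\lceil b/2 \rceil \leq b-2$. If instead $\ell'$ or
$\ell'+r\ell$ vanishes at $\zeta$, then near $P_2$ the conic is the line
$x=0$ or $x=ry$. So $\caa_\zeta$ maps onto $A[y]/(y^b)$, and
$\rho(\bar\zeta) \geq b$. Thus the zero of $\ell$ has a different
reduction from the zero of $\ell'$ and from that of $\ell'+r\ell$. We can
therefore choose $z$ and $w$ so that
$$
\ell=\alpha_0w, \qquad \ell'=\beta z, \qquad
|r\alpha_0| \leq |\beta|, \qquad 0<|\alpha_0\beta|<1 .
$$
In these coordinates
\begin{equation} \label{rho}
\rho(1:0) \leq b-2, \qquad \rho(0:1) \geq b .
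\end{equation}

\medskip
\noindent {\em Step 2: rescaling.}
Let $\zeta=(1:\epsilon)$ with $0 \neq \epsilon \in A$, and put
$$
\alpha=\alpha_0\epsilon, \quad \gamma=\alpha^2/\beta, \quad
\delta=r\alpha/\beta \in A, \quad x=\alpha X, \quad y=\gamma Y .
$$
The conic $Q_\zeta$ becomes
\begin{equation} \label{conic}
X^2-\delta XY+X+Y=0 .
\end{equation}
Near $P_2$ it is given by $X=\phi(Y)$ with $\phi \in YA[[Y]]$.

We claim that $\gamma_0=\alpha_0^2/\beta$ lies in $\mx$. If not, take for
$\epsilon$ any unit. Then $|\alpha| \leq 1 \leq |\gamma|$, and these are
not both equalities because $|\alpha_0\beta|<1$. So the series
$\alpha\phi(y/\gamma)$ has coefficients in $\mx$, and
$\caa_\zeta \otimes k$ maps onto $k[x,y]/(x,y^b)$. This holds for
infinitely many $\bar\zeta$, so $C_0$ contains the plane curve $x=y^b=0$.
That contradicts (\ref{rho}), and proves the claim.

The plane spanned by $L_1$ and $L_2$ cuts the fibre over $\zeta$ in a line
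$X=sY$. Either $s=\infty$ for all $\epsilon$, or $s$ is proportional to
$\epsilon$, as is $\delta$. We have $s \neq 0,\delta$ because $L_1$ does
not meet $M$. The coordinates of $P_1$ are
$$
X_1=-\frac{1+s}{s-\delta}, \qquad Y_1=-\frac{1+s}{s(s-\delta)} .
$$

\medskip
\noindent {\em Step 3: choice of the fibre.}
Fix a basis of $\pi_*\coo_{\ccc}$ near the point $(1:0)$ of the special
fibre, and set $z=1$. Let $p_j \in A[w]_{(\mx,w)}$ be the determinant of
$$
1,y,\dots,y^{d-j-1}, \ x,xy,\dots,xy^{j-1}.
$$
Put $j_0=d-\rho(0:1)$, so that $j_0 \leq a$. By (\ref{basis}), for $j=j_0$
these monomials form a basis on one fibre of $C_0$, hence on the general
fibre. So the numerator of $p_{j_0}$ has a unit coefficient, say that of
$w^\nu$. It follows that $|p_{j_0}(\epsilon)| \geq |\epsilon|^\nu$ for all
$\epsilon \in \mx$, apart from finitely many values of $|\epsilon|$.
Taking $|\epsilon|$ close to $1$, and avoiding finitely many more values,
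we find a nonzero $\epsilon \in \mx$ such that
$$
|p_{j_0}(\epsilon)| \geq |\gamma_0|, \qquad |s| \neq 1, \qquad
\text{and} \quad |s^2| \neq |2s-\delta| \ \text{ if } s \neq \infty .
$$
We fix this $\epsilon$, and write $p_j$ for $p_j(\epsilon) \in A$. Then
\begin{equation} \label{hyp}
|\delta|<1, \qquad |\gamma|<1, \qquad |p_{j_0}| \geq |\gamma\,p_{a+1}| .
\end{equation}

We will find in $\caa_\zeta$ a relation
\begin{equation} \label{relation}
xF(y) \in A[y], \qquad F \in A[y] \text{ monic of degree } a+1 .
\end{equation}
Since $\bar\zeta=(1:0)$, this and (\ref{rho}) give
$d \leq \rho(1:0)+a+1 \leq d-1$, which is the desired contradiction. It
suffices to prove the relation in $\caa_\zeta \otimes K$.

\medskip
\noindent {\em Step 4: the case $|s|>1$, including $s=\infty$.}
The conic (\ref{conic}) reduces to the smooth conic $Y=-X(X+1)$, and $P_1$
reduces to the point $(-1,0)$. Let $\Lambda$ be the coordinate ring of the
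divisor $aP_1+bP_2$ on the conic (\ref{conic}) over $A$. It is free of
rank $d$, and
$$
\Lambda \otimes K=\caa_\zeta \otimes K, \qquad
\Lambda \otimes k=k[X]/\bigl(X^b(X+1)^a\bigr).
$$
The elements $Y^i,XY^i$ with $i<a$ form a basis of $\Lambda \otimes k$
modulo $Y^a$. The ideal generated by $Y^a$ is isomorphic to
$k[Y]/(Y^{b-a})$, with $X$ acting as $\phi_0$. By Lemma~\ref{catalan} with
$c=b-a$ and $j=1$, it has the basis $Y^a,\dots,Y^{b-2},XY^a$. So by
(\ref{hyp}) we can apply Lemma~\ref{pade} with $c=d$, $v=1$, $v'=X$ and
$\theta=\alpha$. This gives (\ref{relation}).

\medskip
\noindent {\em Step 5: the case $|s|<1$.}
Now $|Y_1|>1$ and $|X_1|<|Y_1|$. In the coordinates $\xi=X-X_1$ and
$\eta=Y-Y_1$, the conic is $\xi^2-\delta\xi\eta+c_1\xi+c_2\eta=0$, where
$$
c_1=-\frac{s^2+2s-\delta}{s(s-\delta)}, \qquad
c_2=\frac{s(1+\delta)}{s-\delta} .
$$
By the choice of $\epsilon$ we have
$|s^2+2s-\delta|=\max(|s|^2,|2s-\delta|)$. This is at least $|s|^2$ and at
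least $|s(s-\delta)|$. So $|c_1| \geq |c_2|$ and $|c_1| \geq 1$, and near
$P_1$ the conic is given by a series $\xi \in \eta A[[\eta]]$.

Put $f=(1-Y/Y_1)^a$. We have shown that
$\caa_\zeta \otimes K=K[Y]/(Y^bf)$, with
$$
X \equiv \phi \pmod{Y^b}, \qquad X \equiv \phi_1 \pmod f,
$$
where $\phi_1$ is a polynomial of degree $<a$ belonging to
$Y_1^{a-1}A[Y/Y_1]$. Expand $\phi_1/f$ in $Y_1^{a-1}A[[Y/Y_1]]$, and write
it as $\chi+\chi'$, where $\deg\chi<a$ and $Y^a$ divides $\chi'$. The
coefficients of $\chi'$, as a series in $Y$, lie in $\mx$. Put
$$
\psi=\phi_1-f\chi, \qquad \phi'=\phi/f-\chi' \in A[[Y]] .
$$
Then $\psi \in Y_1^{a-1}A[Y/Y_1]$ has degree at most $2a-1$, the series
$\phi'$ reduces to $\phi_0$ modulo $\mx$, and $X-\psi=f\phi'$ in
$\caa_\zeta \otimes K$.

Recall that $y_1=\gamma Y_1 \in A$. Put
$$
v=(y-y_1)^a=(-y_1)^af, \qquad v'=\phi'v, \qquad \theta=\alpha/(-y_1)^a,
$$
so that $x-\alpha\psi=\theta v'$. Let
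$\Lambda=A[Y]\,v \subset \caa_\zeta \otimes K$. It is isomorphic to
$A[Y]/(Y^b)$. Since $b \geq 2a+2$, Lemma~\ref{catalan} shows that it has
the basis required in Lemma~\ref{pade}, with $c=b$.

We must compare the determinants. Let $j \leq a+1$. For $i<j$, the
polynomial $y^i\psi$ has degree at most $3a-1 \leq b-2 \leq d-j-1$. So in
the determinant $p_j$ of Step 3 we may replace $xy^i$ by $y^i\theta v'$.
We may also replace $y^a,\dots,y^{d-j-1}$ by $v,\dots,y^{b-j-1}v$. The
remaining vectors $1,\dots,y^{a-1}$ are a basis of a complement of
$\Lambda \otimes K$. Hence these $p_j$ agree with those of
Lemma~\ref{pade} up to a common factor, and by (\ref{hyp}) the lemma
applies. It gives $|\theta| \leq |\gamma|^{b-2a-2}$ and
$$
xF(y)=\alpha\psi F(y)+G(y)(y-y_1)^a .
$$
Finally, $\psi$ is a polynomial in $Y/Y_1=y/y_1$. So the coefficients of
$\alpha\psi$, as a polynomial in $y$, have absolute value at most
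$$
|\alpha|\,|Y_1|^{a-1}|y_1|^{1-2a}=|\theta|\,|\gamma|^{1-a}
\leq |\gamma|^{b-3a-1} \leq 1 .
$$
This proves (\ref{relation}), and with it the theorem.
\end{proof}

\section{Disconnectedness of the Hilbert scheme} \label{seven}

Hartshorne observed in \cite[\S 4]{hconn2}, for curves of type $(3,7)$,
that semicontinuity prevents them from deforming off the quadrics. Inside
a multiple plane, the same observation leaves the curves of $O_{a,b}$ no
room to move except by projective transformations.

\begin{thm} \label{disconnected}
Let $k$ have characteristic zero. Let $a \geq 3$ and
$3a+1 \leq b \leq m$, and put $d=a+b$, $g=(a-1)(b-1)$. The divisors
$aL_1+bL_2$ on the smooth quadrics $Q$ with $Q \cap H=L_1+L_2$ form a
connected component of $H_{d,g}(mH)$, which does not meet the nonempty
subscheme $H_{d,g}(2H)$. In particular, $H_{13,18}(mH)$ is disconnected
for every $m \geq 10$.
\end{thm}

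\begin{proof}
Let $U$ be the set of these divisors. They lie in $mH$, because
$Q \cap mH=mL_1+mL_2$. So $U=O_{a,b} \cap H_{d,g}(mH)$, which is closed by
Theorem~\ref{closed}. It is an orbit of the stabilizer of $H$ in $PGL_4$,
hence connected.

To see that $U$ is open, let $C \in U$ lie on $Q$. Since $a,b \geq 3$,
$$
H^1(\ideal{C}(2))=H^1(\coo_Q(2-a,2-b))=0 .
$$
So the equation of $Q$ extends to a neighbourhood of $C$ in the Hilbert
scheme, and every nearby curve $C'$ lies on a smooth quadric $Q'$. Its
degree and genus force it to have type $(a,b)$, up to order. If
$C' \subset mH$, it is supported on the conic $Q' \cap H$. This conic is
not smooth, since $a \neq b$. So it is a pair of lines, and $C' \in U$.

No curve of $U$ lies in $2H$, because $b>2$. On the other hand,
$H_{d,g}(2H)$ is nonempty whenever $d \geq 2$ and
$g \leq \frac12(d-2)(d-3)$ \cite[Theorem 5.1]{2h}, and these inequalities
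hold here. The last statement is the case $(a,b)=(3,10)$.
\end{proof}

\begin{remark}
By \cite{ls}, the curves of $U$ can be connected to curves in $2H$ inside
$H_{d,g}$. Every curve of degree $d$ supported on $H$ lies in $dH$, so the
theorem shows that any such chain must pass through curves which are not
supported on $H$. By Theorem~\ref{stable}, this is no longer necessary
after a sufficiently high elementary biliaison on $mH$.
\end{remark}

\begin{remark}
The characteristic was used only in Lemma~\ref{catalan}, for
$(c,j)=(b-a,1)$ and $(c,j)=(b,a+1)$. When $(a,b)=(3,10)$, the two
determinants are $\kappa_5=42$ and
$\det(\kappa_{2+p+q})_{0 \leq p,q \leq 3}=5$. So $H_{13,18}(mH)$,
$m \geq 10$, is also disconnected in every characteristic at least $11$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acgh}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
{\em Geometry of algebraic curves I}, Springer, 1985.

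\bibitem{hgd}
R. Hartshorne, Generalized divisors on Gorenstein schemes,
{\em K-Theory} 8 (1994), 287--339.

\bibitem{zeuthen}
R. Hartshorne, Families of curves in $\pso$ and Zeuthen's problem,
{\em Mem. Amer. Math. Soc.} 130 (1997), no. 617.

\bibitem{hconn}
R. Hartshorne, On the connectedness of the Hilbert scheme of curves in
$\pso$, {\em Comm. Algebra} 28 (2000), 6059--6077.

\bibitem{hconn2}
R. Hartshorne, Questions of connectedness of the Hilbert scheme of curves
in $\pso$, arXiv:math/0104265.

\bibitem{hls}
R. Hartshorne, P. Lella and E. Schlesinger, Smooth curves specialize to
extremal curves, {\em Math. Ann.} 361 (2015), 459--476.

\bibitem{2h}
R. Hartshorne and E. Schlesinger, Curves in the double plane,
{\em Comm. Algebra} 28 (2000), 5655--5676.

\bibitem{ls}
P. Lella and E. Schlesinger, The Hilbert schemes of locally Cohen-Macaulay
curves in $\pso$ may after all be connected, {\em Collect. Math.} 64
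(2013), 363--372.

\bibitem{nthree}
S. Nollet, The Hilbert schemes of degree three curves,
{\em Ann. Sci. \'Ecole Norm. Sup.} 30 (1997), 367--384.

\bibitem{ns}
S. Nollet and E. Schlesinger, Hilbert schemes of degree four curves,
{\em Compositio Math.} 139 (2003), 169--196.

\bibitem{ns2}
S. Nollet and E. Schlesinger, Curves on a double surface,
arXiv:math/0112168.

\bibitem{footnote}
E. Schlesinger, Footnote to a paper by Hartshorne,
{\em Comm. Algebra} 28 (2000), 6079--6083.

\end{thebibliography}

\end{document}
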